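\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Q}[theorem]{Question}
\newtheorem*{claim*}{Claim}

\newcommand{\CF}{\chi_{\mathrm{cf}}}
\newcommand{\FC}{\mathsf{FC}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Bounds for Conflict-Free Colorings of Cyclic Polytopes\\ and Graphs without Theta Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the conflict-free chromatic number of the facet hypergraph of the $d$-dimensional cyclic polytope with $n$ vertices, for even $d\geq 4$. Lee and Smorodinsky found its order of magnitude in eight dimensions. We find it in four more, namely $d=22,26,30,34$, and we give asymptotic formulas, including the leading constant, for $d=4,6,8,10,18,22,34$. For large $d\equiv 2\pmod 4$ we lower the exponent in their upper bound from about $1-\frac{8}{3d}$ to about $1-\frac4d$, and we show that the Erd\H{o}s girth conjecture would determine the order of magnitude in every even dimension. The main tools are a Moore-type bound for graphs in which no subgraph of minimum degree at least two has a prescribed odd number of edges, and algebraic constructions of graphs without three internally disjoint paths of a given length.
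\end{abstract}

\section{Introduction}

\subsection{Conflict-free coloring of facets}
A coloring of the vertices of a hypergraph $H$ is \emph{conflict-free} (a \emph{CF-coloring}) if in each hyperedge some color occurs exactly once. The \emph{CF-chromatic number} $\CF(H)$ is the least number of colors in such a coloring. The notion originates in frequency assignment \cite{ELRS}; see \cite{survey} for a survey.

Let $\FC_d(n)$ be the hypergraph on $[n]=\{1,\dots,n\}$ whose hyperedges are the facets of the $d$-dimensional cyclic polytope with $n$ vertices. Throughout, $d$ is fixed and $n$ tends to infinity. Lee and Smorodinsky \cite{LS} observed that three colors suffice when $d$ is odd, and that even $d$ leads to hard problems in extremal graph theory. For even $d\geq4$ put
\[
k(d)=\begin{cases} d/4 & \text{if } d\equiv 0\pmod 4,\\ \lfloor d/6\rfloor & \text{if } d\equiv 2\pmod 4.\end{cases}
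\]
They proved that
\begin{equation}\label{eq:LSlower}
\CF(\FC_d(n))=\Omega\big(n^{k/(k+1)}\big),\qquad k=k(d),
\end{equation}
and that this is the right order for $d=4,6,8,10,12,14,18,20$. For even $d\geq16$ they also obtained
\begin{equation}\label{eq:LSupper}
\CF(\FC_d(n))=O\big(n^{1-\frac{2}{3j-1+\epsilon(j)}}\big),\qquad j=\lfloor d/4\rfloor,
\end{equation}
where $\epsilon(j)$ is $0$ for odd $j$ and $1$ for even $j$. Their upper bounds come from dense graphs of large girth. Recall that the \emph{girth conjecture} of Erd\H{o}s \cite{Erdos} for an integer $k$ asserts that there are graphs with $c$ vertices, girth greater than $2k$, and $\Omega(c^{1+1/k})$ edges. It is known for $k=1,2,3,5$; see \cite{FS}.

For $d\equiv2\pmod4$, the bounds \eqref{eq:LSlower} and \eqref{eq:LSupper} involve the different parameters $\lfloor d/6\rfloor$ and $\lfloor d/4\rfloor$, and they leave the exponent open for all such $d\geq22$. This raises the following question.

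\begin{Q}\label{q:main}
In which even dimensions is \eqref{eq:LSlower} tight, and what is the leading constant?
\end{Q}

We answer the first part for all $d\equiv 2\pmod 4$ up to $34$, and the second part in seven dimensions. In the remaining dimensions we obtain the order of magnitude only under the girth conjecture. Section~\ref{sec:final} explains what an unconditional answer would require.

\subsection{Results}
\textbf{Cyclic polytopes.} We begin with a version of \eqref{eq:LSlower} that has an explicit constant.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $d\geq 10$ with $d\equiv2\pmod4$, and let $k=\lfloor d/6\rfloor$. Then
\[
\CF(\FC_d(n))\geq\begin{cases}\big(2^{1/(k+1)}-o(1)\big)\,n^{k/(k+1)} & \text{if } d\equiv 10\pmod{12},\\[2pt] (1-o(1))\,n^{k/(k+1)} & \text{otherwise.}\end{cases}
\]
\end{theorem}

Both constants are attained in some dimensions. We write $f\sim g$ when $f/g$ tends to $1$.

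\begin{theorem}[Sharp bounds]\label{thm:sharp}
The bound \eqref{eq:LSlower} is tight for $d=22,26,30,34$. More precisely,
\begin{align*}
&\CF(\FC_{22}(n))\sim 2^{1/4}n^{3/4}, &&\CF(\FC_{26}(n))=\Theta(n^{4/5}),\\
&\CF(\FC_{30}(n))=\Theta(n^{5/6}), &&\CF(\FC_{34}(n))\sim 2^{1/6}n^{5/6}.
\end{align*}
In smaller dimensions, $\CF(\FC_4(n))\sim\CF(\FC_6(n))\sim\sqrt n$, and
\[
\CF(\FC_8(n))\sim n^{2/3},\qquad \CF(\FC_{10}(n))\sim\sqrt{2n},\qquad \CF(\FC_{18}(n))\sim n^{3/4}.
\]
\end{theorem}

\begin{theorem}[Upper bounds in general dimension]\label{thm:general}
Let $d\geq4$ be even and let $k=k(d)$.
\begin{enumerate}[(1)]
\item If $\alpha>0$ and there are graphs with $c$ vertices, girth greater than $2k$ and $\Omega(c^{1+\alpha})$ edges, then $\CF(\FC_d(n))=O(n^{1/(1+\alpha)})$. In particular, the girth conjecture implies that \eqref{eq:LSlower} is tight in every even dimension.
\item If $k\geq2$, then $\CF(\FC_d(n))=O\big(n^{1-\frac{2}{3k-1+\epsilon(k)}}\big)$.
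\item If $d=6k$ and $k\geq5$ is an odd prime power, then $\CF(\FC_d(n))=O\big(n^{1-\frac{2}{3k-3}}\big)$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) go beyond \cite{LS} only when $d\equiv2\pmod4$. For each such $d\geq10$ they show, together with \eqref{eq:LSlower}, that dimension $d$ needs polynomially fewer colors than both $d-2$ and $d+2$. Part (3) uses graphs whose girth may be too small for Part (1). For example, when $d=42$ the exponents given by \eqref{eq:LSupper}, Part (2) and Part (3) are $14/15$, $9/10$ and $8/9$, while the lower bound has exponent $7/8$.

\smallskip
\textbf{The underlying Tur\'an problem.} Call a graph or multigraph \emph{$l$-free} if none of its subgraphs with exactly $l$ edges has minimum degree at least $2$. Let $f_l(c)$ be the largest number of edges in an $l$-free simple graph on $c$ vertices. Lee and Smorodinsky ask for this function in \cite[Question 4.1]{LS}. Theorem~\ref{thm:lower} is a consequence of the following estimate.

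\begin{theorem}\label{thm:turan}
Let $l\geq5$ be odd and $k=\lfloor l/3\rfloor$. Put $\mu=1$ if $l=3k+2$, and $\mu=2$ otherwise. Then
\[
f_l(c)\leq\big(\mu^{1/k}+o(1)\big)(c/2)^{1+1/k}.
\]
\end{theorem}

We will see that this is asymptotically sharp for $l=5,9,11,17$. The closest earlier result is due to Keevash, Sudakov and Verstra\"ete \cite{KSV}. For $k=2,3,5$ they obtained the asymptotic value $(c/2)^{1+1/k}$ when all even cycles of length at most $2k$ and one longer odd cycle are forbidden. We count walks as they do, but an $l$-free graph may contain many short even cycles, and controlling these is the main task.

\subsection{Organization of the paper}
Section~\ref{sec:main} contains all proofs. After some preliminaries, we reduce the coloring problem to the study of $l$-free graphs without losing a constant factor. We then prove the lower bounds, the upper bounds in small dimensions, and the general upper bounds, in this order. Section~\ref{sec:final} discusses the cases that remain open.

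\section{CF-chromatic numbers and \texorpdfstring{$l$}{l}-free graphs}\label{sec:main}

\subsection{Preliminaries}
We write $d=2l$ and assume $n>d$. By Gale's evenness criterion (see \cite{Ziegler}), the hyperedges of $\FC_{2l}(n)$ are exactly the unions of $l$ pairwise disjoint pairs $\{i,i+1\}$, with indices modulo $n$.

Graphs are simple unless called multigraphs, and a loop contributes $2$ to the degree. The length of a path or walk is its number of edges. Implied constants may depend on $l$. We often use that a graph with $c$ vertices and more than $tc$ edges has a subgraph of minimum degree greater than $t$, and hence a path of length $t$. The \emph{theta graph} $\Theta_{k_1,k_2,k_3}$ consists of three internally disjoint paths of lengths $k_1,k_2,k_3$ with the same two ends.

When the girth is moderately large, theta graphs are the only obstacle to being $l$-free.

\begin{lemma}\label{lem:free}
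Let $l\geq5$ be odd and $k=\lfloor l/3\rfloor$. A bipartite graph $G$ of girth $g$ is $l$-free in each of the following cases.
\begin{enumerate}[(a)]
\item $g\geq 2k+2$.
\item $l=3k$, $g\geq2k$, and $G$ contains no $\Theta_{k,k,k}$.
\item $l=13$, $g\geq8$, and $G$ contains no $\Theta_{3,5,5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In all three cases $g>4l/7$. Suppose that $F\subseteq G$ has $l$ edges and minimum degree at least $2$, and consider its cycle space over $\F_2$. A three-dimensional subspace would have seven nonzero elements, each with at least $g$ edges, and every edge would lie in at most four of them. This would give $7g\leq4l$, so the dimension is at most $2$. It is not $1$, since then $F$ would be an odd cycle. As $g>l/2$, no two cycles of $F$ are edge-disjoint. Therefore $F=\Theta_{k_1,k_2,k_3}$ with $k_1+k_2+k_3=l$.

The $k_i$ have equal parity, so they are odd. Also $k_i\leq l-g$, because the other two paths form a cycle. In case (a) this is impossible, as $3(l-g)<l$. In case (b) it forces $F=\Theta_{k,k,k}$, and in case (c) it forces $F=\Theta_{3,5,5}$.
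\end{proof}

\subsection{Palette graphs and a reduction with no loss}
Given a coloring $\varphi:[n]\to[c]$, consider the multigraph on $[c]$ that has an edge joining $\varphi(2i-1)$ and $\varphi(2i)$ for each $i\leq n/2$. This is the \emph{palette graph} of \cite{LS}. Any $l$ of its edges come from a facet, and the degree of a color in these edges is the number of its occurrences in that facet. Thus the palette graph of a CF-coloring of $\FC_{2l}(n)$ is $l$-free \cite[Lemma 2.5]{LS}.

In the other direction, Lee and Smorodinsky color $[n]$ along an Euler tour of a suitable graph. We gain a factor of two by traversing almost every edge twice in succession.

\begin{proposition}\label{prop:transfer}
Let $\alpha,\gamma>0$.
\begin{enumerate}[(1)]
\item If $l\geq4$ and $f_l(c)\leq(\gamma+o(1))c^{1+\alpha}$, then $\CF(\FC_{2l}(n))\geq(1-o(1))\big(\frac{n}{2\gamma}\big)^{1/(1+\alpha)}$.
\item If $l\geq2$ and for all large $c$ there is a loopless $l$-free multigraph with $c$ vertices and at least $(\gamma-o(1))c^{1+\alpha}$ edges, then $\CF(\FC_{2l}(n))\leq(1+o(1))\big(\frac{n}{2\gamma}\big)^{1/(1+\alpha)}$.
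\end{enumerate}
\end{proposition}

\begin{proof}
In an $l$-free multigraph, every edge or loop has multiplicity less than $l$.

(1) Consider the palette graph of a CF-coloring with $c$ colors. The pairs of distinct colors joined by at least two edges form a graph with no path of length $l-2$, since doubling the first and last edges of such a path would give a forbidden subgraph. So there are $O(c)$ such pairs, and
\begin{equation}\label{eq:palette}
\lfloor n/2\rfloor\leq f_l(c)+O(c).
\end{equation}
The assertion follows.

(2) Let $G$ be the given multigraph, let $e$ be its number of edges, and put $L=\lceil\log c\rceil$. Choose a maximal family of vertex-disjoint paths with $L$ vertices each. The uncovered vertices span $O(Lc)$ edges, which we discard. Assign each remaining edge that is not a path edge to one of its covered ends. Turn each path into a walk as follows: move along the path, and at each vertex go out and immediately back along every edge assigned to that vertex. In total the walks have at least $2e-O(Lc)$ steps. Each edge that they use is used either in one step or in two consecutive steps.

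Write the vertex sequences of the walks one after another, and put a \emph{separator} with a new color of its own in front of each. Color $[n]$ by the first $n$ terms of the resulting sequence. This is possible whenever $n\leq2e-O(Lc)$, and it uses at most $c+c/L$ colors.

A facet that contains a separator has a unique color; this covers all facets containing the vertex $1$. Any other facet is a union of $l$ disjoint pairs, each of which is a step of a walk. Consecutive steps share a position, so these $l$ steps use $l$ different edges of $G$. Since $G$ is $l$-free, some vertex of $G$ lies on exactly one of these edges, and it is a unique color of the facet. Taking $c=(1+o(1))(n/2\gamma)^{1/(1+\alpha)}$ finishes the proof.
\end{proof}

\subsection{Lower bounds for \texorpdfstring{$d\equiv2\pmod4$}{d = 2 mod 4}}\label{sec:lower}
In this subsection $l$, $k$ and $\mu$ are as in Theorem~\ref{thm:turan}. The proof has three steps. We remove all cycles shorter than $l/2$, show that typical paths of length $k$ are nearly determined by their ends, and then count walks of length $k+1$.

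\begin{lemma}\label{lem:short}
Let $G$ be an $l$-free graph with $c$ vertices and maximum degree at most $\Delta$, where $\Delta\geq1$. One can delete $O(c\sqrt\Delta)$ edges of $G$ so that the remaining graph has girth greater than $l/2$.
\end{lemma}

\begin{proof}
Fix $3\leq m<l/2$, and put $p=l-2m\geq1$ and $t=\lceil l\sqrt\Delta\rceil$. Take a maximal family of edge-disjoint $m$-cycles. It suffices to show that it has at most $tc$ members, since deleting their edges destroys all $m$-cycles.

Suppose that it has more. While some vertex lies on at least one and at most $t$ members, discard those members. We end with a nonempty family $\mathcal C$ such that every vertex of its union $H$ lies on more than $t$ members. In particular, $H$ has minimum degree greater than $2t$. Choose $C\in\mathcal C$ and, greedily, a path $v_0\dots v_{p-1}$ in $H$ that meets $C$ exactly in $v_0$. The set $X=V(C)\cup\{v_0,\dots,v_{p-1}\}$ has fewer than $l$ vertices, so it meets fewer than $l\Delta$ members of $\mathcal C$. On the other hand, more than $2t^2/m>l\Delta$ members contain a neighbor of $v_{p-1}$. Hence some $C'\in\mathcal C$ avoids $X$ and contains a neighbor $v_p$ of $v_{p-1}$. The cycles $C,C'$ and the path $v_0\dots v_p$ form a subgraph with $l$ edges and minimum degree $2$, a contradiction.
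\end{proof}

\begin{lemma}\label{lem:good}
Let $G$ be an $l$-free graph with $c$ vertices, maximum degree at most $\Delta$ and girth greater than $l/2$. There is a set of paths of length $k$, called \emph{good}, with the following properties.
\begin{enumerate}[(i)]
\item All but $O(c\Delta^{k-1})$ walks of length $k$ are good paths.
\item For $1\leq j\leq k$ and any vertices $x,y$, at most $\mu$ paths of length $j$ from $x$ to $y$ are contained in good paths.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a consequence of the girth condition.
\begin{enumerate}
\item[$(*)$] If two paths from $x$ to $y$ of length at most $l/2$ have different first edges and different last edges, then they are internally disjoint.
\end{enumerate}
Indeed, suppose that they share an interior vertex $z$. Their parts from $x$ to $z$ contain a cycle, and so do their parts from $z$ to $y$. These two cycles have total length at most $l$, which is impossible.

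Now let $l/2<m\leq2k$, and let $Q$ be a path of length $i=2m-l$ with a chosen direction. Call $(x,y)$ an \emph{extension} of $Q$ if some $m$-cycle passes through $x$, $Q$, $y$ consecutively. We claim the following.
\begin{enumerate}
\item[$(**)$] All extensions of $Q$ have the same first coordinate, or all have the same second coordinate.
\end{enumerate}
Suppose that two extensions differ in both coordinates. In the two corresponding cycles, the paths complementary to $Q$ have length $l-m<l/2$, so they are internally disjoint by $(*)$. Together with $Q$ they form a theta graph with $i+2(l-m)=l$ edges, which is forbidden. Thus any two extensions agree in some coordinate. Since the edges of a bipartite graph with no two disjoint edges form a star, $(**)$ follows. In particular, $Q$ has at most $\Delta$ extensions.

Call a path of length $j$ \emph{bad} if
\begin{enumerate}[(A)]
\item $3j\leq l-2$ and the path lies on a cycle of length $2j$, or
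\item $j=k$, $\mu=2$, and the path is one of the three paths of a copy of $\Theta_{k,k,k}$.
\end{enumerate}
We show that there are $O(c\Delta^{j-1})$ bad paths of length $j$. For type (A), the girth condition gives $2j>l/2$. Take $m=2j$, so that $i=4j-l$ satisfies $1\leq i\leq j-2$. The first $i+2$ edges of the bad path consist of a path of length $i$ and one of its extensions. This leaves at most $c\Delta^i\cdot\Delta\cdot\Delta^{j-i-2}$ possibilities.

Type (B) does not occur if $l=3k$. If $l=3k+1$, take $m=2k$, so that $i=k-1$. For a path $x_0\dots x_k$ of type (B), the path $Q=x_0\dots x_{k-1}$ has two extensions with different first coordinates and with second coordinate $x_k$. By $(**)$, the vertex $x_k$ is determined by $Q$. So there are at most $c\Delta^{k-1}$ such paths.

Declare a path of length $k$ good if none of its subpaths, including itself, is bad. Only $O(c\Delta^{k-1})$ walks of length $k$ repeat a vertex, so (i) holds.

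For (ii), take two distinct paths of length $j$ from $x$ to $y$, each contained in a good path. Remove their common initial and final segments. By $(*)$, what remains is a pair of internally disjoint paths of some length $j'\leq j$, and they form a cycle of length $2j'$. They are not of type (A), so $3j'>l-2$. This forces $\mu=2$ and $j'=j=k$, and the two original paths are internally disjoint. A third such path would make all three bad of type (B).
\end{proof}

\begin{lemma}\label{lem:count}
If $G$ is as in Lemma~\ref{lem:good} and has average degree $D$, then
\[
D^{k+1}\leq\tfrac{\mu}{2}\,cD+O(c+\Delta^k).
\]
\end{lemma}

\begin{proof}
By the Blakley--Roy inequality \cite{BR}, $G$ has at least $cD^{k+1}$ walks $x_0\dots x_{k+1}$. Let $\mathcal W$ be the set of those for which both $x_0\dots x_k$ and $x_1\dots x_{k+1}$ are good. Lemma~\ref{lem:good}(i) gives
\[
|\mathcal W|\geq cD^{k+1}-O(c\Delta^k).
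\]
For a vertex $u$, let $E_u$ be the set of ordered pairs $(x_k,x_{k+1})$ arising from walks in $\mathcal W$ with $x_0=u$. By Lemma~\ref{lem:good}(ii), $|\mathcal W|\leq\mu\sum_u|E_u|$. Let $H_u$ consist of the edges of $G$ that belong to $E_u$ in both directions. Then $|E_u|\leq cD/2+|E(H_u)|$, so it is enough to prove that $H_u$ has at most $\mu klc$ edges.

Otherwise $H_u$ has a subgraph $H$ of minimum degree greater than $\mu kl$. Put $p=l-2k$. Choose a vertex $v_0$ of $H$, a good path $P$ from $u$ to $v_0$, and a path $v_0\dots v_{p-1}$ in $H$ that meets $P$ only in $v_0$. Let $X$ be the set of vertices other than $u$ on these two paths, so that $|X|<l$.

For each neighbor $v$ of $v_{p-1}$ in $H$, fix a walk in $\mathcal W$ with $x_0=u$, $x_k=v$ and $x_{k+1}=v_{p-1}$. Given $z\in X$ and $1\leq t\leq k$, at most $\mu$ of these walks have $x_t=z$. This follows from Lemma~\ref{lem:good}(ii) applied to $x_t\dots x_{k+1}$, a path that determines $v$. Hence one of the walks has $x_1,\dots,x_k\notin X$. Together with $P$ and $v_0\dots v_{p-1}$ it forms a cycle of length $(k+1)+k+(p-1)=l$, a contradiction.
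\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
There is a constant $M$ such that $f_l(c)\leq Mc^{1+1/k}$ for all $c$. This is trivial for $l=5$. For $l\geq7$ it is \cite[Lemma 2.6]{LS}, which rests on the bound of Liu and Yang \cite{LY} for theta graphs. We use it to remove vertices of high degree in the standard way.

Let $G$ be $l$-free with $c$ vertices, and fix a positive integer $K\leq c$. Let $S$ consist of the $s=\lceil c/K\rceil$ vertices of largest degree. The other vertices can be covered by $K$ sets of size at most $s$, so the number of edges meeting $S$ is at most
\[
Kf_l(2s)\leq16MK^{-1/k}c^{1+1/k}.
\]
Delete these edges. The maximum degree is now at most $\Delta=2MKc^{1/k}$. By Lemma~\ref{lem:short}, deleting $o(c^{1+1/k})$ further edges makes the girth greater than $l/2$. Since $\Delta^k=O(c)$ for fixed $K$, Lemma~\ref{lem:count} shows that the remaining graph has average degree at most $(1+o(1))(\mu c/2)^{1/k}$. Consequently
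\[
\limsup_{c\to\infty}\frac{f_l(c)}{c^{1+1/k}}\leq\frac12\Big(\frac\mu2\Big)^{1/k}+16MK^{-1/k},
\]
and we let $K$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Proposition~\ref{prop:transfer}(1) with $\alpha=1/k$ and $2\gamma=(\mu/2)^{1/k}$. The resulting constant is $(2/\mu)^{1/(k+1)}$, and $\mu=1$ exactly when $d\equiv10\pmod{12}$.
\end{proof}

\subsection{Upper bounds in small dimensions}
The algebraic constructions in this subsection exist for every odd prime $q$. The ratio of consecutive primes tends to $1$, so adding isolated vertices gives graphs of every large order $c$ with the same asymptotic number of edges.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $d\geq10$ the lower bounds are given by Theorem~\ref{thm:lower}. The four claims below provide everything else.

\begin{claim*}
$\CF(\FC_4(n))\sim\CF(\FC_6(n))\sim\sqrt n$ and $\CF(\FC_8(n))\sim n^{2/3}$.
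\end{claim*}
\begin{proof}
A $2$-free multigraph has no parallel edges. A $3$-free multigraph has no triangle and has multiplicities at most $2$. Using Mantel's theorem in the second case, we see that for $d=4,6$ the palette graph of a CF-coloring with $c$ colors has at most $c^2/2+O(c)$ edges. Hence $n\leq c^2+O(c)$. Conversely, $K_c$ is $2$-free, and $K_{\lfloor c/2\rfloor,\lceil c/2\rceil}$ with every edge doubled is $3$-free. So Proposition~\ref{prop:transfer}(2) applies with $\alpha=1$ and $\gamma=1/2$.

For $d=8$ we have $f_4(c)=\ex(c,C_4)\sim\frac12c^{3/2}$ (see \cite{FS}), and both parts of Proposition~\ref{prop:transfer} apply.
\end{proof}

\begin{claim*}
For $d=10,14,22,30,34$ and $k=k(d)$, we have $\CF(\FC_d(n))\leq(2^{1/(k+1)}+o(1))n^{k/(k+1)}$.
\end{claim*}
\begin{proof}
Here $k\in\{1,2,3,5\}$. For these $k$ there are $(q+1)$-regular bipartite graphs of girth $2k+2$ on $2(q^k+\dots+q+1)$ vertices. They are the complete bipartite graphs and the incidence graphs of projective planes, generalized quadrangles and generalized hexagons; see \cite{Benson,FS}. By Lemma~\ref{lem:free}(a) they are $l$-free. Thus $f_l(c)\geq(1-o(1))(c/2)^{1+1/k}$, and Proposition~\ref{prop:transfer}(2) gives the claim.
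\end{proof}

\begin{claim*}
$\CF(\FC_{26}(n))\leq(2^{1/5}+o(1))n^{4/5}$.
\end{claim*}
\begin{proof}
We use Wenger's graph \cite{Wenger} in the form described by Conlon \cite{Conlon}. It is the incidence graph between the $q^4$ points of $\F_q^4$ and the $q^4$ affine lines with a direction of the form $(1,t,t^2,t^3)$, and it has $q^5$ edges. Liu and Yang \cite{LY} used this construction to show that $\ex(c,\Theta_{3,5,5})=\Theta(c^{5/4})$. We recall the argument, since we also need the girth.

Any four distinct directions are linearly independent. So on a cycle with at most four lines, every direction that occurs must occur at least twice. Consecutive lines of a cycle are not parallel. Hence the girth is at least $8$, and opposite lines of an $8$-cycle are parallel. Suppose that a copy of $\Theta_{3,5,5}$ joins a point $x$ to a line $L$. Each long path forms an $8$-cycle with the short one, so both long paths start with the line through $x$ parallel to $L$. This is a contradiction.

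By Lemma~\ref{lem:free}(c), $f_{13}(c)\geq(1-o(1))(c/2)^{5/4}$, and we apply Proposition~\ref{prop:transfer}(2).
\end{proof}

\begin{claim*}
$\CF(\FC_{18}(n))\leq(1+o(1))n^{3/4}$.
\end{claim*}
\begin{proof}
We take the quotient of a generalized quadrangle by an involution, a device known in finite geometry (see, e.g., \cite{Brown}). Equip $\F_q^4$ with the symplectic form
\[
\langle x,y\rangle=x_1y_2-x_2y_1+x_3y_4-x_4y_3.
\]
Let $\Gamma$ be the incidence graph of the one-dimensional subspaces (\emph{points}) and the totally isotropic two-dimensional subspaces (\emph{lines}). It is $(q+1)$-regular, has girth $8$, and has $2(q^3+q^2+q+1)$ vertices \cite{PT}. The map $\sigma(x)=(x_1,x_2,-x_3,-x_4)$ preserves the form and so acts on $\Gamma$. It fixes $2(q+1)$ points. The fixed lines are spanned by one vector from each eigenspace, so there are $(q+1)^2$ of them.

Delete all fixed vertices to obtain $\Gamma'$, and let $G=\Gamma'/\sigma$ be the quotient multigraph. Then $G$ is bipartite, with $(1+o(1))q^3$ vertices and $(\frac12+o(1))q^4$ edges, and $\Gamma'\to G$ is a double cover.

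Since $\langle x,\sigma x\rangle=0$ for all $x$, every point $x$ of $\Gamma'$ lies on a common line with $\sigma x$. That line is fixed and has been deleted. As $\Gamma$ has girth $8$, there is no path of length at most $4$ from $x$ to $\sigma x$ in $\Gamma'$. A cycle of length $2$ or $4$ in $G$, read from one of its points, would lift either to such a path or to a cycle of the same length. So $G$ is simple and has girth at least $6$.

Three paths of length $3$ with common ends in $G$ would lift to three paths starting at one vertex of $\Gamma'$. Two of the lifts would also end at the same vertex, again contradicting the girth of $\Gamma$. By Lemma~\ref{lem:free}(b), $f_9(c)\geq(\frac12-o(1))c^{4/3}$, and Proposition~\ref{prop:transfer}(2) gives the claim.
\end{proof}
This proves the theorem.
\end{proof}

\subsection{Upper bounds in general dimension}

\begin{proof}[Proof of Theorem~\ref{thm:general} (1) and (2)]
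If $l$ is even, then $l=2k$, and a graph of girth greater than $2k$ is $l$-free. If $l$ is odd, pass to a bipartite subgraph with at least half of the edges. It has girth at least $2k+2$, so it is $l$-free by Lemma~\ref{lem:free}(a). Proposition~\ref{prop:transfer}(2) now gives Part (1). For $k\geq2$, Lazebnik, Ustimenko and Woldar \cite{LUW} showed that the hypothesis of Part (1) holds with $\alpha=2/(3k-3+\epsilon(k))$. This gives Part (2).
\end{proof}

For Part (3) we allow cycles of length $2k$, and we exclude $\Theta_{k,k,k}$ by a suitable choice of the field. The graphs below are a matrix version of those in \cite{LU,LUW}, and the trace argument for their girth is the familiar one for congruence subgroups (compare \cite{LPS}). The new point is the absence of theta graphs.

\begin{theorem}\label{thm:theta}
Let $k\geq5$ be an odd prime power, and let $q$ be a prime power that is a primitive root modulo $k$. There is a $q$-regular bipartite graph on $2q^{(3k-5)/2}$ vertices that has girth at least $2k$ and contains no $\Theta_{k,k,k}$.
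\end{theorem}

\begin{proof}
Let $U$ be the group of matrices in $\mathrm{SL}_2(\F_q[z]/(z^k))$ whose diagonal entries are even polynomials with constant term $1$ and whose other two entries are odd polynomials. The upper left entry is determined by the other three, so $|U|=q^{3(k-1)/2}$. The matrices
\[
a(s)=\begin{pmatrix}1&sz\\0&1\end{pmatrix},\qquad b(t)=\begin{pmatrix}1&0\\tz&1\end{pmatrix}\qquad(s,t\in\F_q)
\]
form two subgroups $A$ and $B$ of order $q$ with trivial intersection. Let $G$ be the bipartite graph with parts $U/A$ and $U/B$ in which each $g\in U$ is an edge joining $gA$ and $gB$. It is simple and $q$-regular, it has the stated number of vertices, and $U$ acts on it by left multiplication.

Along a path or a cycle, each edge is obtained from the previous one by right multiplication, alternately by some $b(t)$ and by some $a(s)$, with $s,t\neq0$. We therefore consider products
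\begin{equation}\label{eq:word}
m=b(t_1)a(s_1)\cdots b(t_r)a(s_r),\qquad s_i,t_i\neq0,
\end{equation}
computed over $\F_q[z]$. Since
\[
b(t)a(s)=\begin{pmatrix}1&sz\\tz&1+stz^2\end{pmatrix},
\]
the entry $m_{22}$ has degree exactly $2r$, and the other entries have smaller degree.

\smallskip
\emph{Girth.} A cycle of length $2r$ gives a product \eqref{eq:word} with $m\equiv I\pmod{z^k}$. Then $2-\tr m=\det(m-I)$ has degree $2r$ and is divisible by $z^{2k}$. Hence $r\geq k$.

\smallskip
\emph{Theta graphs.} Suppose that $G$ contains $\Theta_{k,k,k}$. As $k$ is odd, we may assume that its three paths go from $A$ to some coset $hB$. The $i$th path has first edge $a(x_i)$ and last edge $a(x_i)m^{(i)}$, where $m^{(i)}$ is a product \eqref{eq:word} with $2r=k-1$. Thus there are $y_i\in\F_q$ for which the polynomial matrices
\[
g^{(i)}=a(x_i)\,m^{(i)}\,b(y_i)\qquad(i=1,2,3)
\]
are all congruent to $h$ modulo $z^k$. The $x_i$ are distinct because the first edges are distinct, and the $y_i$ are distinct because the last edges are distinct. We have
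\[
g^{(i)}_{22}=m^{(i)}_{22},\qquad g^{(i)}_{12}=m^{(i)}_{12}+x_iz\,m^{(i)}_{22},\qquad g^{(i)}_{21}=m^{(i)}_{21}+y_iz\,m^{(i)}_{22}.
\]
The entries $g^{(i)}_{22}$ have degree $k-1$ and agree modulo $z^k$, so they all equal one polynomial $\delta$. It is even, and $\delta(0)=1$. Let $\lambda$ be its leading coefficient and put $\zeta=\lambda z^k$. The off-diagonal entries have degree at most $k$, so
\[
g^{(i)}_{12}=g^{(1)}_{12}+X_i\zeta,\qquad g^{(i)}_{21}=g^{(1)}_{21}+Y_i\zeta,\qquad\text{where } X_i=x_i-x_1,\quad Y_i=y_i-y_1.
\]

Now work in the $\F_q$-algebra $\F_q[z]/(\delta)$, in which $\zeta$ is a unit. Put $u=g^{(1)}_{12}/\zeta$ and $v=g^{(1)}_{21}/\zeta$. The equations $\det g^{(i)}=1$ become
\[
(u+X_i)(v+Y_i)=-\zeta^{-2}\qquad(i=1,2,3).
\]
Subtracting the first equation from the other two and dividing by $X_iY_i$, we get
\[
\frac{u}{X_i}+\frac{v}{Y_i}=-1\qquad(i=2,3).
\]
If the two coefficient vectors were proportional, the right-hand sides would force them to be equal, whereas $X_2\neq X_3$. So the system is nonsingular, and $u,v\in\F_q$. It follows that $\zeta^{-2}=-uv$ is a nonzero constant. In other words, $\delta$ divides $z^{2k}-\eta$ for some $\eta\in\F_q^*$. Writing $w=z^2$, we conclude that $w^k-\eta$ has a factor of degree $(k-1)/2$ over $\F_q$.

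This is impossible by the choice of $q$. Write $k=p^e$ with $p$ prime. Since $q$ is a primitive root modulo $k$, we have $\gcd(k,q-1)=1$. So $\eta$ is a $k$th power, and after rescaling $w$ we may assume that $\eta=1$. The irreducible factors of $w^k-1$ over $\F_q$ are the cyclotomic polynomials of orders $1,p,\dots,p^e$. The last of them has degree $k-k/p>(k-1)/2$. The others have total degree $k/p<(k-1)/2$, as $p\geq3$ and $k\geq5$. Hence no factor has degree $(k-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} (3)]
By Dirichlet's theorem, some prime $q_0$ is a primitive root modulo $k$. So is every term of the geometric progression $q_0^{1+j\phi(k)}$, $j\geq0$, where $\phi$ is Euler's function. By Lemma~\ref{lem:free}(b), the corresponding graphs of Theorem~\ref{thm:theta} are $3k$-free. Adding isolated vertices, we obtain $f_{3k}(c)=\Omega(c^{1+2/(3k-5)})$ for all large $c$. Proposition~\ref{prop:transfer}(2) completes the proof.
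\end{proof}

\section{Discussion and open problems}\label{sec:final}

\textbf{The remaining exponents.} We have not determined the order of $\CF(\FC_d(n))$ for $d=16,24,28,32$ or for even $d\geq36$. By Theorem~\ref{thm:general}(1), improving the order of \eqref{eq:LSlower} in any one of these dimensions would disprove the girth conjecture.

Matching \eqref{eq:LSlower} would also have consequences for classical problems. K\"uhn and Osthus \cite{KO} proved that every bipartite graph without $C_8$ has a subgraph without $C_4$ that keeps at least a third of the edges. Such a subgraph is $8$-free by the argument of Lemma~\ref{lem:free}, so $f_8(c)=\Theta(\ex(c,C_8))$. By \eqref{eq:palette} and Proposition~\ref{prop:transfer}(2), the bound \eqref{eq:LSlower} is tight for $d=16$ if and only if $\ex(c,C_8)=\Theta(c^{5/4})$.

For $d\equiv2\pmod4$, tightness of \eqref{eq:LSlower} gives $f_l(c)=\Omega(c^{1+1/k})$. The deletions in the proof of Theorem~\ref{thm:turan} then produce graphs with $\Omega(c^{1+1/k})$ edges and girth greater than $3k/2$. At this density, the girth guaranteed by \cite{LUW} is about $4k/3$. The first open dimension in this residue class is $d=38$. The proof of Lemma~\ref{lem:free} shows that it would be settled by a positive answer to the following question.

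\begin{Q}
Are there graphs with $c$ vertices, $\Omega(c^{7/6})$ edges and girth at least $12$ that contain no $\Theta_{5,7,7}$?
\end{Q}

\smallskip
\textbf{The remaining constants.} For $d=14,26,30$, our bounds place $\CF(\FC_d(n))/n^{k/(k+1)}$ between $1-o(1)$ and $2^{1/(k+1)}+o(1)$. The lower value is the correct one for $d=18$, and the upper value is the correct one for $d=22$ and $d=34$. The constants for $d=12$ and $d=20$ are open as well.

\begin{Q}
Does $\CF(\FC_d(n))/n^{k/(k+1)}$ converge for $d=12,14,20,26,30$, and if so, to what limit?
\end{Q}

\end{document}
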